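\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-uniqueness for absorbing obstacles]{Non-uniqueness in inverse acoustic scattering from absorbing obstacles with a single plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The far-field pattern of one plane wave does not determine an impedance obstacle, even if the impedance is a known constant. For every dimension $n\ge2$, every plane wave and every constant impedance with positive real part, we construct two different obstacles with real-analytic boundaries and the same far-field pattern. The obstacles have several components. They differ by a shell whose outer wall is corrugated so that gain and loss on its two walls balance.
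\end{abstract}

\maketitle

\section{Introduction and Main Result}

By an obstacle we mean a bounded open set $D\subset\R^n$, $n\ge2$, with $C^2$ boundary and connected exterior. When $D$ is covered by an absorbing layer, the scattering of a plane wave with wave number $k>0$ and direction $d\in\mathbb S^{n-1}$ is described by
\begin{align}
&\Delta u+k^2u=0,\qquad u=e^{ikx\cdot d}+u^{sc}\quad\text{in }\R^n\setminus\overline D,\label{helm}\\
&\partial_\nu u+i\lambda u=0\quad\text{on }\partial D,\label{imp}\\
&\lim_{r\to\infty}r^{(n-1)/2}(\partial_ru^{sc}-iku^{sc})=0,\qquad r=|x|.\label{rad}
\end{align}
Here $\nu$ is the unit normal pointing out of $D$, and the impedance $\lambda$ is a constant with $\Re\lambda>0$. This problem is uniquely solvable, and
\[
u^{sc}(x)=r^{-(n-1)/2}e^{ikr}\big(u_D^\infty(x/r)+O(1/r)\big),\qquad r\to\infty;
\]
see \cite{CK}. The inverse problem asks whether the far-field pattern $u^\infty_D$ determines $D$ when $k$, $d$ and $\lambda$ are fixed and known. The answer is negative for all values of these parameters.

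\begin{theorem}\label{main}
Let $n\ge2$, $k>0$, $d\in\mathbb S^{n-1}$ and $\lambda\in\C$ with $\Re\lambda>0$. There are obstacles
\[
D_1=M\cup K,\qquad D_2=M\cup O,\qquad \overline K\subset O,\qquad \overline M\cap\overline O=\emptyset,
\]
with real-analytic boundaries and $K\ne\emptyset$, such that the solutions of \eqref{helm}--\eqref{rad} satisfy $u^\infty_{D_1}=u^\infty_{D_2}$ on $\mathbb S^{n-1}$.
\end{theorem}

In the plane, $K$ and $O$ are Jordan domains and $M$ is a finite union of discs of radius $1/k$. For $n\ge3$ we rotate such a configuration about a distant axis parallel to $d$.

The far-field patterns for all incident directions determine an impedance obstacle \cite{CK}. Results with one or two waves use a priori information, such as a polygonal shape \cite{CDLZ,DLT}. For the linearized problem, which is injective when the impedance is large, see \cite{KP,KR}.

For sound-soft obstacles the single-wave question is Schiffer's problem. It has a positive answer for small obstacles \cite{CS} and for polyhedra \cite{AR}. Counterexamples with several components were recently found by Wu and Yang \cite{WY} for $n=2,3$; a planar counterexample is also given in \cite{Pl}. For Robin obstacles, non-uniqueness is known with a suitably chosen, spatially varying impedance \cite{GR}. To the best of our knowledge, the case of a prescribed constant impedance and a plane wave has remained open.

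We take the general plan from \cite{WY}: a nested pair $K\Subset O$ is illuminated by a common reflector $M$, the shell $O\setminus\overline K$ is parametrized conformally and deformed in analytic norms, and Brouwer's theorem removes a finite-dimensional error. Distant discs also serve as a reflector in \cite{Pl}.

The sound-soft construction of \cite{WY} starts from a self-adjoint eigenvalue problem between concentric circles or spheres. Under \eqref{imp}, one wall of the shell absorbs energy and the other supplies it. The two effects cancel in a flat strip, but bending the strip into an annulus moves the eigenvalue off the real axis. Our main step is to bring it back by corrugating the outer wall. We also give a random construction of the reflector that works for absorbing discs, and a passage from the plane to all dimensions.

Section \ref{s2} treats continuation across an impedance boundary. The corrugated annulus is constructed in Section \ref{s3} and deformed in Section \ref{s4}. Section \ref{s5} provides the reflector, and Section \ref{s6} completes the proof. By scaling and rotation we assume throughout that $k=1$ and $d=e_1$.

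\section{Continuation across an Impedance Boundary}\label{s2}

Functions in this section have period $L$ in $x$. For $f=\sum f_\xi e^{i\xi x}$, $\xi\in(2\pi/L)\Z$, and $r\ge0$, put
\[
\|f\|_{s,r}^2=\sum_\xi\langle\xi\rangle^{2s}e^{2r|\xi|}|f_\xi|^2,\qquad\langle\xi\rangle=(1+\xi^2)^{1/2}.
\]
The corresponding Hilbert space $H^s_r$ consists, for $r>0$, of functions holomorphic in $|\Im x|<r$. For $s\ge1$ it is an algebra, with a constant independent of $r$. The embedding $H^{s+1}_r\subset H^s_r$ is compact. We write $|D|$ for the Fourier multiplier $|\xi|$.

Given a function $\ell\ge0$ on $[y_0,y_1]$ with Lipschitz constant at most one, let $\D^s_\ell$ be the Banach space of $V\in C([y_0,y_1];L^2)$ with finite norm $\sup_y\|V(\cdot,y)\|_{s,\ell(y)}$.

Let $h>0$, let $m(x,y)$ be entire, and put $\B=\partial_y+i\lambda m$. Consider
\begin{equation}\label{strip}
\Delta V+m^2V=0\quad(-h<y<0),\qquad \B V|_{y=-h}=0,\qquad \B V|_{y=0}=f.
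\end{equation}
We need the following global form of the classical reflection principle for the Robin condition \cite{DL,Le}.

\begin{theorem}\label{refl}
If $f$ is entire, every $H^1$ solution of \eqref{strip} extends to a smooth solution of the differential equation on $y\ge-h$, and $V(\cdot,y)$ is entire. For every constant $r>0$ we have, on $[-h,0]$,
\[
\|V\|_{\D^2_r}\le C(\|V\|_{H^1}+\|f\|_{1,r}),
\]
where $C$ depends only on $L,h,\lambda,r$ and a bound for $\|m\|_{\D^1_r}$.
\end{theorem}

We first prove a regularity lemma, which will be used again in Section \ref{s4}.

\begin{lemma}\label{reg}
Let $A\in\D^1_\ell$ and $b_j,f_j\in H^1_{\ell(y_j)}$, $j=0,1$. Every $H^1$ solution of
\[
\Delta V+AV=0,\qquad V_y+b_jV=f_j\quad\text{at }y=y_j,
\]
satisfies $(V,V_y)\in\D^2_\ell\times\D^1_\ell$. More precisely, on any ball of coefficients $(A,b)$ there is a bounded holomorphic family of linear operators
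\[
\mathcal P(A,b):H^1\times H^1_{\ell(y_0)}\times H^1_{\ell(y_1)}\to\D^2_\ell\times\D^1_\ell
\]
such that $(V,V_y)=\mathcal P(A,b)(V,f_0,f_1)$ for all such solutions.
\end{lemma}

\begin{proof}
The Neumann Green function $G_\xi(y,t)$ of $-\partial_y^2+\langle\xi\rangle^2$ on $[y_0,y_1]$ satisfies
\[
\langle\xi\rangle|G_\xi|+|\partial_yG_\xi|\le Ce^{-|\xi||y-t|}\le Ce^{|\xi|(\ell(t)-\ell(y))}.
\]
Denoting the corresponding multiplier by $G(y,t)$, we have
\begin{equation}\label{green}
V(y)=\int_{y_0}^{y_1}G(y,t)\big((A+1)V\big)(t)\,dt+G(y,y_1)V_y(y_1)-G(y,y_0)V_y(y_0).
\end{equation}
After the boundary conditions are inserted, this reads $V=TV+Ef$. Here $Ef\in\D^2_\ell$, while $T$ is affine in $(A,b)$ and maps $\D^1_\ell\to\D^2_\ell$ and $\D^0_0\to\D^1_0$.

Let $\Pi$ be the projection onto the frequencies $|\xi|\le\Xi$. For large $\Xi$, the operator $(1-\Pi)T$ has norm at most $1/2$ on both $\D^1_\ell$ and $\D^0_0$, throughout the given ball. Since $H^1\subset\D^0_0$, it follows that
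\[
V=\big(1-(1-\Pi)T\big)^{-1}(\Pi TV+Ef)\in\D^1_\ell .
\]
Inserting this expression into $V=TV+Ef$ and its $y$-derivative defines $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
Lemma \ref{reg} with $\ell\equiv r$ gives the estimate and shows that the Cauchy data at $y=0$ are entire. For $0\le y\le r$, continue $V$ by the equation
\begin{align*}
V(y)={}&\cosh(y|D|)V(0)+\frac{\sinh(y|D|)}{|D|}V_y(0)\\
&-\int_0^y\frac{\sinh((y-t)|D|)}{|D|}(m^2V)(t)\,dt.
\end{align*}
The kernel has norm at most $y-t$ from $H^1_{r-t}$ to $H^1_{r-y}$. Hence Volterra iteration gives a unique solution in $\D^1_{r-y}$. As $r$ is arbitrary, the theorem follows.
\end{proof}

\section{A Resonant Annulus}\label{s3}

The aim of this section is to construct, in conformal coordinates, an annulus on which the homogeneous problem has a non-trivial solution. For $h\in(\pi,2\pi)$ put $\beta=\pi/h$ and $\alpha=\sqrt{1-\beta^2}$. We fix $h$ such that
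\begin{equation}\label{gen1}
\beta\ne|\lambda|,\qquad 1+\alpha^2\ne\lambda^2,
\end{equation}
and, if $\lambda$ is real, also
\begin{equation}\label{gen2}
\sin\lambda h\ne0,\qquad q:=\Big(\frac{\lambda}{\beta^2}-\frac1\lambda\Big)h\cos\lambda h+\frac{\sin\lambda h}{\lambda^2}\ne0.
\end{equation}
Only finitely many values of $h$ are excluded. We use the conformal factor
\begin{equation}\label{m}
m(x,y)=\exp\big(\sigma+\varepsilon y+ae^{Ny}\cos Nx\big).
\end{equation}
The parameter $\sigma$ dilates the strip, $\varepsilon$ bends it, and $a$ corrugates the wall $y=0$. Write $[g]=g|_{y=0}-g|_{y=-h}$ and
\[
Y_0(y)=e^{-i\lambda y},\qquad Y_1(y)=\cos\beta y-\frac{i\lambda}{\beta}\sin\beta y.
\]

\begin{theorem}\label{seed}
There are $N\in\alpha\mathbb N$ and real functions $\sigma(\varepsilon)$, $a(\varepsilon)$, tending to zero as $\varepsilon\downarrow0$, with the following properties. Let $\varepsilon$ be small, with $\alpha/\varepsilon\in\mathbb N$, and put $L=2\pi/\varepsilon$.
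\begin{enumerate}
\item[(i)] The $L$-periodic solutions of \eqref{strip} with $f=0$ are spanned by two functions $V_\pm$, and $e^{\mp i\alpha x}V_\pm$ has period $2\pi/N$.
\item[(ii)] As $\varepsilon\to0$, $V_\pm\to e^{\pm i\alpha x}Y_1$ in $H^1$ over the period $2\pi/\alpha$. The traces at $y=0,-h$ converge uniformly on every strip $|\Im x|\le r$.
\item[(iii)] Define
\[
\mathcal J_\pm(\psi)=i\lambda\int_0^L[m\psi V_+V_\pm]\,dx-2\int_0^L\!\!\int_{-h}^0m^2\psi V_+V_\pm\,dy\,dx.
\]
Then $(\mathcal J_+,\mathcal J_-)$ maps the real span of
\begin{equation}\label{four}
1,\quad e^{Ny}\cos Nx,\quad e^{2\alpha y}\cos2\alpha x,\quad e^{2\alpha y}\sin2\alpha x
\end{equation}
onto $\C^2$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{seed}}

\emph{Step 1. The flat strip.} Let $N>2$. For $|\theta|\le N/2$ consider the Bloch problem
\begin{equation}\label{bloch}
\Delta V+\mu m^2V=0,\qquad \B V|_{y=0,-h}=0,\qquad e^{-i\theta x}V\text{ of period }2\pi/N.
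\end{equation}
For $m=1$ this is the waveguide studied, for real $\lambda$, in \cite{BK}. The transverse eigenvalues $\gamma^2$ are the zeros of $(\lambda^2-\gamma^2)\sin(\gamma h)/\gamma$. Hence the eigenvalues are
\[
(\theta+lN)^2+\lambda^2,\qquad(\theta+lN)^2+j^2\beta^2\qquad(l\in\Z,\ j\ge1).
\]
Since $2\beta>1$ and $\Re\lambda>0$, the value $\mu=1$ occurs in only two cases:
\begin{itemize}
\item $\theta=\pm\theta_1$, where $\theta_1=\alpha$, with eigenfunction $e^{i\theta x}Y_1$;
\item $\lambda\in(0,1]$ and $\theta=\pm\theta_0$, where $\theta_0=\sqrt{1-\lambda^2}$, with eigenfunction $e^{i\theta x}Y_0$.
\end{itemize}
The index $0$ is used below only when $\lambda\in(0,1]$. We have $\theta_0\ne\theta_1$, and the integrals $I_j=\int_{-h}^0Y_j^2\,dy$ are
\[
I_1=\frac h2\Big(1-\frac{\lambda^2}{\beta^2}\Big)\ne0,\qquad I_0=e^{i\lambda h}\frac{\sin\lambda h}{\lambda}\ne0.
\]
Thus the eigenvalue is algebraically simple in both cases.

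By analytic perturbation theory \cite[Chapter VII]{Ka}, for $(\theta,\sigma,\varepsilon,a)$ near $(\theta_j,0,0,0)$ there is exactly one eigenvalue $\mu_j$ near $1$. It is simple, and it and its eigenfunction are analytic in the parameters. Translation by $\pi/N$ changes the sign of $a$, so $\mu_j$ is analytic in $\tau=a^2$. The problem for $-\theta$ is the transpose of that for $\theta$ and has the same eigenvalues.

\emph{Step 2. Derivatives of the eigenvalues.} Let $Z$ be the eigenfunction of the transposed problem. By Green's formula, a variation $\dot m=m\psi$ gives
\begin{equation}\label{var}
\dot\mu\iint m^2VZ=i\lambda\int[m\psi VZ]\,dx-2\mu\iint m^2\psi VZ.
\end{equation}
We have
\begin{equation}\label{Ysq}
Y_1^2=\frac12\Big(1-\frac{\lambda^2}{\beta^2}\Big)+\frac12\Big(1+\frac{\lambda^2}{\beta^2}\Big)\cos2\beta y-\frac{i\lambda}\beta\sin2\beta y,
\end{equation}
so $\int_{-h}^0yY_1^2\,dy=-hI_1/2+i\lambda h/(2\beta^2)$. At the flat strip and $\theta=\alpha$, formula \eqref{var} therefore yields
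\begin{equation}\label{d1}
\partial_\sigma\mu_1=-2,\qquad \partial_\varepsilon\mu_1=h-\frac{i\lambda}{I_1}\frac{h\alpha^2}{\beta^2}.
\end{equation}

Next take $\sigma=\varepsilon=0$ and $\theta=\theta_j$, and put $\chi=e^{Ny}\cos Nx$. Expand $V=e^{i\theta x}(Y_j+aw+O(a^2))$, where $w=\sum_\pm e^{\pm iNx}w_\pm(y)$ and
\[
w_\pm''+\big(1-(\theta\pm N)^2\big)w_\pm=-e^{Ny}Y_j,
\]
with $w_\pm'+i\lambda w_\pm=-\frac{i\lambda}2e^{Ny}Y_j$ at both ends. For large $N$, the energy identity and the inequality
\[
\|w_\pm\|_\infty^2\le CN^{-1}(\|w_\pm'\|_2^2+N^2\|w_\pm\|_2^2)
\]
give $\|w_\pm\|_\infty=O(1/N)$. Let $\langle\cdot\rangle_x$ denote the mean in $x$. Testing the terms of order $a^2$ against $e^{-i\theta x}Y_j$, we obtain
\[
I_j\partial_\tau\mu_j=i\lambda\big[\tfrac12\langle\chi^2\rangle_xY_j^2+\langle\chi w\rangle_xY_j\big]-2\int_{-h}^0\big(\langle\chi^2\rangle_xY_j^2+\langle\chi w\rangle_xY_j\big)dy.
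\]
Since $\langle\chi^2\rangle_x=e^{2Ny}/2$ and $Y_j(0)=1$, it follows that
\begin{equation}\label{d2}
\partial_\tau\mu_j=\frac{i\lambda}{4I_j}+O(1/N).
\end{equation}

\emph{Step 3. Proof of (i) and (ii).} The imaginary part of $i\lambda/I_1$ is a positive multiple of $(1-|\lambda|^2/\beta^2)\Re\lambda$, so it is non-zero. For large $N$, the numbers $\partial_\sigma\mu_1$ and $\partial_\tau\mu_1$ are thus linearly independent over $\R$. By the implicit function theorem, the equation $\mu_1=1$ at $\theta=\alpha$ has a real analytic solution $(\sigma(\varepsilon),\tau(\varepsilon))$ through the origin. By \eqref{d1} and \eqref{d2},
\[
\sigma'(0)=\frac h2+O(1/N),\qquad \tau'(0)=\frac{4h\alpha^2}{\beta^2}+O(1/N).
\]

If $\lambda\in(0,1]$, we also differentiate $\mu_0$ along this curve, at $\theta=\theta_0$ and $\varepsilon=0$. Using \eqref{var} with $\psi=y+h/2$, together with \eqref{d2}, we find
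\begin{align*}
\frac{\sin\lambda h}{\lambda}\frac{d\mu_0}{d\varepsilon}={}&i\lambda h\cos\lambda h-i\Big(\frac{h\cos\lambda h}{\lambda}-\frac{\sin\lambda h}{\lambda^2}\Big)\\
&+i\lambda\frac{h\alpha^2}{\beta^2}e^{-i\lambda h}+O(1/N).
\end{align*}
The imaginary part of the right-hand side is $q+O(1/N)$.

Fix $N\in\alpha\mathbb N$ so large that $\tau'(0)>0$ and, when relevant, this imaginary part is non-zero. For small $\varepsilon>0$ set $a=\sqrt{\tau(\varepsilon)}>0$. At $\varepsilon=0$ the eigenvalue $\mu_0=\theta^2+\lambda^2$ is real. Hence $\Im\mu_0\ne0$ for all real $\theta$ in a fixed neighborhood of $\theta_0$ and all small $\varepsilon>0$.

Near $\alpha$, the function $\Re\mu_1$ is strictly increasing in $\theta$, so $\mu_1=1$ only at $\theta=\alpha$. Away from the points $\pm\theta_j$, compactness shows that $1$ is not an eigenvalue for small $\varepsilon$. Thus \eqref{bloch} has the eigenvalue $1$ exactly when $\theta=\pm\alpha$. Every $L$-periodic solution is a finite sum of Bloch solutions with $\theta\in\varepsilon\Z$, which proves (i).

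The $H^1$ convergence in (ii) follows from Step 1. Theorem \ref{refl}, applied with the fixed period $2\pi/\alpha$, bounds the traces uniformly on every complex strip. Vitali's theorem gives the rest of (ii).

\emph{Step 4. Proof of (iii).} The first two functions in \eqref{four} have period $2\pi/N$. Since $2\alpha\notin N\Z$, the functional $\mathcal J_+$ vanishes on them. By \eqref{var}, the values of $\mathcal J_-$ on them are $\partial_\sigma\mu_1$ and $2a\,\partial_\tau\mu_1$, multiplied by
\[
\iint m^2V_+V_-=L(I_1+o(1)).
\]
These two values span $\C$ over $\R$. Finally, for $\psi=e^{2\alpha y}\Re(ze^{-2i\alpha x})$ with $z\in\C$, property (ii) and \eqref{Ysq} give
\begin{align*}
\frac{\mathcal J_+(\psi)}L&\longrightarrow\frac z2\Big(i\lambda[e^{2\alpha y}Y_1^2]-2\int_{-h}^0e^{2\alpha y}Y_1^2\,dy\Big)\\
&=-\frac{z}{4\alpha}(1-e^{-2\alpha h})(1+\alpha^2-\lambda^2).
\end{align*}
By \eqref{gen1}, $\mathcal J_+$ maps these functions onto $\C$ for small $\varepsilon$. This proves (iii). \qed

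\section{Deformation of the Annulus}\label{s4}

We now place the annulus in the plane and show that its walls can be adjusted to small changes in its surroundings. With $\zeta=x+iy$, define
\begin{equation}\label{p0}
p_0(\zeta)=\frac{e^\sigma}{\varepsilon}\int_0^{t}\exp(az^{N/\varepsilon})\,dz,\qquad t=e^{-i\varepsilon\zeta}.
\end{equation}
This function is entire and $L$-periodic, and $|p_0'|=m$. If $ae^{3hN}<\pi/2$, the integrand has positive real part for $|z|\le e^{3\varepsilon h}$. Then $p_0$ is univalent as a function of $t$ on that disc. For $b\le3h$, let $\Omega_b\subset\C=\R^2$ be the image of $\{|t|<e^{\varepsilon b}\}$.

Let $v_0$ and $v_1$ be the traces of $\partial_xV_+$ at $y=0$ and $y=-h$. Write $v^*(\zeta)=\overline{v(\bar\zeta)}$ and put
\[
\mathcal M(\zeta)=\begin{pmatrix}v_1(\zeta+ih)&-v_0(\zeta)\\ v_1^*(\zeta+ih)&-v_0^*(\zeta)\end{pmatrix}.
\]
By Theorem \ref{seed}(ii), $v_0\to i\alpha e^{i\alpha\zeta}$ and $v_1\to-i\alpha e^{i\alpha\zeta}$. Hence $\det\mathcal M\to-2\alpha^2\sinh\alpha h$ uniformly on strips. We fix $\varepsilon$ so small that all the preceding statements hold and
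\begin{equation}\label{ell}
\det\mathcal M(\zeta)\ne0\qquad\text{for }\Im\zeta=-2h.
\end{equation}

Choose $\Omega=\Omega_b$, with $2h<b<3h$, such that $1$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. This is possible by strict domain monotonicity. Let
\[
\Lambda_0:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)
\]
be the Dirichlet-to-Neumann map for radiating solutions outside $\Omega$.

For $p$ near $p_0$ in $H^2_{2h}$, the curves $p(\R-ih)$ and $p(\R)$ are real-analytic and bound Jordan domains $K(p)\Subset O(p)\Subset\Omega$. In the physical coordinates $(x_1,x_2)$ consider
\begin{equation}\label{P}
\begin{cases}
\Delta u+\big(1-\kappa(\kappa-1)\rho^{-2}\big)u=0&\text{in }\Omega\setminus\overline{K(p)},\\
\partial_\nu u+(i\lambda-\kappa\nu_2\rho^{-1})u=0&\text{on }\partial K(p),\\
\partial_\nu u=\Lambda u+g&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $g\in H^{-1/2}(\partial\Omega)$, the operator $\Lambda$ is close to $\Lambda_0$, and
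\[
\kappa=\frac{n-2}2,\qquad\rho^{-1}=\frac{\delta}{1+\delta x_2},
\]
with $\delta$ real and small. The terms containing $\kappa$ are needed only for $n\ge3$. At $(p,\Lambda,\delta)=(p_0,\Lambda_0,0)$, problem \eqref{P} is the usual truncation of the exterior impedance problem. It is therefore uniquely solvable for all nearby parameters.

\begin{theorem}\label{stable}
There are $g_0,\dots,g_J\in H^{-1/2}(\partial\Omega)$ and $\eta>0$ with the following property. Put $g(c)=g_0+\sum_{j=1}^Jc_jg_j$ for $c\in\R^J$. On the set
\[
\|e\|_{H^{-1/2}}+\|\Lambda-\Lambda_0\|+|\delta|<\eta
\]
there are continuous maps $p=\mathsf p(e,\Lambda,\delta)$ and $c=\mathsf c(e,\Lambda,\delta)$, with $|\mathsf c|\le1$, such that the solution of \eqref{P} with $g=g(c)+e$ satisfies the condition in the second line of \eqref{P} on $\partial O(p)$ as well.
\end{theorem}

\subsection{Proof of Theorem \ref{stable}}

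All spaces are regarded as real. Put $V=u\circ p$ for $-h\le y\le2h$. Then $\Delta V+AV=0$, and $V_y+bV=0$ at $y=-h$, where
\[
A=|p'|^2\Big(1-\frac{\kappa(\kappa-1)\delta^2}{(1+\delta\Im p)^2}\Big),\qquad b=i\lambda|p'|-\frac{\kappa\delta\Re p'}{1+\delta\Im p}.
\]
We have to solve
\[
F(p,g,\Lambda,\delta):=(V_y+bV)|_{y=0}=0.
\]
By Theorem \ref{refl}, $u_+=V_+\circ p_0^{-1}$ is smooth on $\overline\Omega\setminus K(p_0)$. We set $g_0=(\partial_\nu-\Lambda_0)u_+$, so that $F(p_0,g_0,\Lambda_0,0)=0$.

\emph{Step 1. Near this point, $F$ is a smooth map into $H^1_{2h}$.} Let $\chi(y)$ be a cutoff supported in $|y|<2h$ and equal to one near $y=-h$. The map
\[
\Psi_p=\mathrm{id}+\big(\chi\,(p-p_0)\big)\circ p_0^{-1}
\]
is a diffeomorphism of $\overline\Omega$ that takes $K(p_0)$ to $K(p)$. Pulling back the weak form of \eqref{P} gives a smooth family of invertible operators. Hence $u\circ\Psi_p\in H^1$ depends smoothly on $(p,g,\Lambda,\delta)$.

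We use this with two cutoffs. With $\chi=1$ on $[-h,h]$, it shows that $V$ is a smooth $H^1$-valued map on $-h<y<h$. With $\chi$ supported in $y<-h/2$, it shows, by interior estimates, that $u$ depends smoothly on the parameters in every $C^j$ norm on a fixed neighborhood of $p_0(\{0\le y\le2h\})$. Since $p$ is $C^1$ on the closed strip and $p(\cdot+2ih)\in H^2_0$, composition now shows that $V\in H^1$ on $-h<y<2h$ and $V_y(\cdot,2h)\in H^1_0$ depend smoothly on the parameters.

Let $\ell(y)=2h-|y|$ on $[-h,2h]$. If $f\in H^1_{2h}$, then $f(x+iy)$ and its conjugate belong to the algebra $\D^1_\ell$. Writing $|p'|=m|(p'/p_0')^{1/2}|^2$, we see that $A,b\in\D^1_\ell$ are smooth in $(p,\delta)$. Lemma \ref{reg}, with Neumann data at $y=2h$, proves the claim.

\emph{Step 2. The range of $\partial_pF$ is closed and has finite codimension.} We compute at the base point, where $V=V_+$; compare the domain derivative in \cite{He}. For $\dot p=p_0'\omega$ with $\omega\in H^2_{2h}$, put $X=(\Re\omega,\Im\omega)$ and write
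\[
\dot V=W+X\cdot\nabla V.
\]
Then $W=\dot u\circ p_0$, where $\dot u$ is the variation of $u$ at fixed points. Thus $\Delta W+m^2W=0$. By Step 1, both $\|W\|_{H^1}$ and $\|W_y(\cdot,2h)\|_{2,0}$ are bounded by $C\|\omega\|_{2,2h}$.

The variation of $|p'|$ is $X\cdot\nabla m+m\Re\omega'$. On a line where $\B V=0$, the Cauchy--Riemann equations and the equation for $V$ show that the variation of $V_y+i\lambda|p'|V$ is $\B W-\mathcal L(\Im\omega)$, where
\[
\mathcal L\varphi=(\varphi V_x)_x+\big((1-\lambda^2)m^2-i\lambda m_y\big)\varphi V.
\]
Let $\varphi_0\in H^2_{2h}$ and $\varphi_1\in H^2_h$ be the traces of $\Im\omega$ at $y=0$ and $y=-h$. Then
\[
\B W|_{y=-h}=\mathcal L\varphi_1,\qquad \partial_pF\,\dot p=\B W|_{y=0}-\mathcal L\varphi_0.
\]
Lemma \ref{reg} gives $W\in\D^2_\ell$. We differentiate \eqref{green} for $W$ and use
\[
-\partial_yG_\xi(0,-h)=\frac{\sinh2h\langle\xi\rangle}{\sinh3h\langle\xi\rangle}=e^{-h|\xi|}\big(1+O(\langle\xi\rangle^{-1})\big).
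\]
The result is
\begin{equation}\label{principal}
\partial_pF\,\dot p=\partial_xz+\mathcal K\omega,\qquad z=e^{-h|D|}(v_1\varphi_1)-v_0\varphi_0,
\end{equation}
where $\mathcal K$ is bounded into $H^2_{2h}$ and hence compact into $H^1_{2h}$.

Let $\Pi_+$ be the projection onto positive frequencies. For $f_0,f_1\in\Pi_+H^2_{2h}$ choose
\[
\varphi_0=f_0+f_0^*,\qquad\varphi_1=e^{h|D|}(f_1+f_1^*).
\]
These are the traces of $\Im\omega$ for a unique $\omega\in H^2_{2h}$ of mean zero. Indeed, solving the Dirichlet problem for $\Im\omega$ mode by mode gives
\[
|\omega_\xi|\le C\big(|\varphi_{0,\xi}|+e^{-h|\xi|}|\varphi_{1,\xi}|\big).
\]
Since $v_0$ and $v_1$ are entire, the terms that exchange positive and negative frequencies are compact. On positive frequencies, $e^{-h|D|}$ is translation by $ih$. Therefore, modulo compact operators,
\[
\begin{pmatrix}\Pi_+z\\ \Pi_+z^*\end{pmatrix}=\Pi_+\mathcal M\begin{pmatrix}f_1\\ f_0\end{pmatrix}.
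\]
The norm of $\Pi_+H^2_{2h}$ is the Sobolev $H^2$ norm on $\Im\zeta=-2h$. By \eqref{ell}, the operator $\Pi_+\mathcal M^{-1}$ inverts $\Pi_+\mathcal M$ there modulo compact operators. So $(f_1,f_0)\mapsto\partial_pF\,\dot p$ is Fredholm, which proves the claim.

\emph{Step 3. The derivative $\partial_{(p,g)}F$ is onto.} Its range is closed by Step 2. Define
\[
\mathcal C_\pm(f)=\int_0^Lf(x)V_\pm(x,0)\,dx.
\]
Suppose that $f$ is entire and $\mathcal C_\pm(f)=0$. The bilinear form of \eqref{strip} is symmetric, so the Fredholm alternative and Theorem \ref{seed}(i) give a solution $W$ of \eqref{strip}. By Theorem \ref{refl}, the function $W\circ p_0^{-1}$ extends to $\overline\Omega\setminus K(p_0)$. For $g=(\partial_\nu-\Lambda_0)(W\circ p_0^{-1})$ we obtain $F(p_0,g,\Lambda_0,0)=f$. The map $F$ is linear in $g$, and such $f$ are dense in $\ker\mathcal C_+\cap\ker\mathcal C_-$. Hence the range contains this subspace.

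Next let $\psi=\Re(\dot p'/p_0')$. The corresponding variation satisfies $(\Delta+m^2)\dot V=-2m^2\psi V_+$. The function $\B\dot V+i\lambda m\psi V_+$ vanishes at $y=-h$ and equals $\partial_pF\,\dot p$ at $y=0$. Green's formula gives
\[
\mathcal C_\pm(\partial_pF\,\dot p)=\mathcal J_\pm(\psi).
\]
All four functions \eqref{four} occur as $\psi$, because $p_0'e^{-ij\varepsilon\zeta}$ has an entire periodic primitive for every integer $j\ge0$. Theorem \ref{seed}(iii) now proves surjectivity.

\emph{Step 4. Conclusion.} Choose $g_1,\dots,g_J$ whose images under $\partial_gF$ form a basis of a complement of the range of $\partial_pF$. Restrict $p-p_0$ to the orthogonal complement of $\ker\partial_pF$. Then the derivative of $F(p,g(c)+e,\Lambda,\delta)$ with respect to $(p,c)$ is an isomorphism at the base point. The implicit function theorem completes the proof. \qed

\section{Construction of the Reflector}\label{s5}

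Let $M\subset\R^2$ be a finite union of unit discs whose closures are disjoint from each other and from $\overline\Omega$. Given $f\in H^{1/2}(\partial\Omega)$, let $U$ solve the scattering problem for $e^{ix_1}$ outside $\Omega\cup M$, with $U=f$ on $\partial\Omega$ and with \eqref{imp} on $\partial M$. We define $\Lambda_M$ and $g_M$ by
\begin{equation}\label{env}
\partial_\nu U=\Lambda_Mf+g_M\qquad\text{on }\partial\Omega.
\end{equation}

\begin{theorem}\label{reflector}
Let $c\mapsto g(c)\in H^{-1/2}(\partial\Omega)$ be affine on $\R^J$, and let $\eta>0$. There is a family $M(c)$, $|c|\le1$, of such unions, with centers continuous in $c$, for which
\[
\sup_{|c|\le1}\big(\|\Lambda_{M(c)}-\Lambda_0\|+\|g_{M(c)}-g(c)\|\big)<\eta.
\]
\end{theorem}

We shall use about $\sqrt R$ discs at distance about $R$. The following lemma makes their interaction small. Let $\Phi(x)=\frac i4H_0^{(1)}(|x|)$. For a closed arc $\Sigma\subset\mathbb S^1$, equip the set
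\[
\mathcal A=\{-r\omega:1\le r\le2,\ \omega\in\Sigma\}
\]
with the probability measure $dr\,d\omega/|\Sigma|$.

\begin{lemma}\label{sites}
Fix $C_0,\varrho>0$ and put $P=4\lfloor C_0\sqrt R/4\rfloor$. For large $R$ there are points $y_1,\dots,y_P\in\mathcal A$ with the following properties, where $B_j$ is the disc of radius $\varrho$ about $z_j=Ry_j$.
\begin{enumerate}
\item[(i)] $|z_j-z_l|>4\varrho$ for $j\ne l$.
\item[(ii)] In each residue class of $j$ modulo $4$, the empirical measure of the $y_j$ converges weakly to $dr\,d\omega/|\Sigma|$ as $R\to\infty$.
\item[(iii)] The operator $(\mathbb Gf)_j=\sum_{l\ne j}(\Phi*f_l)|_{B_j}$ on $\bigoplus_jL^2(B_j)$ tends to zero in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $y_j$ independently. Then (i) fails with probability $O(P^2/R^2)$, and (ii) holds in probability by the law of large numbers. It remains to prove (iii) in probability.

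For $|b|\le2\varrho$ let $Q=Q(b)$ be the matrix with entries $\Phi(z_j-z_l+b)$ if $|z_j-z_l|>4\varrho$, and zero otherwise. Then $|Q_{jl}|\le C\min(1,|z_j-z_l|^{-1/2})$, and
\[
\mathbb E\|Q\|^4\le\mathbb E\operatorname{tr}(Q^*Q)^2=\sum_{j,j',l,l'}\mathbb E\big(\overline{Q_{jl}}\,Q_{jl'}\,\overline{Q_{j'l'}}\,Q_{j'l}\big).
\]
The terms with $j=j'$ or $l=l'$ contribute $O(P^3R^{-2}+P^2R^{-3/2})=o(1)$. In every other non-zero term the four indices are distinct. By the asymptotics of $\Phi$ and dominated convergence, each such term equals
\[
R^{-2}\Big(\int_{\mathcal A^4}\mathfrak a_b\,e^{iR\phi}\,dy+o(1)\Big),
\]
where $\phi=-|y_1-y_2|+|y_2-y_3|-|y_3-y_4|+|y_4-y_1|$.

The amplitude $\mathfrak a_b$ is independent of $R$. It is bounded by a constant times the product of the four distances to the power $-1/2$, and is therefore integrable by the Cauchy--Schwarz inequality. Also $\nabla_{y_1}\phi\ne0$ unless $y_1,y_2,y_4$ are collinear. Hence the integral tends to zero by the Riemann--Lebesgue lemma.

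Since $P^4=O(R^2)$, we conclude that $\mathbb E\|Q(b)\|^4\to0$ for each $b$, with a bound uniform in $b$. When (i) holds,
\[
\|\mathbb G\|^2\le\iint_{|s|,|t|<\varrho}\|Q(s-t)\|^2\,ds\,dt.
\]
The right-hand side tends to zero in mean, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{reflector}}

\emph{Step 1. The target field.} Let $u_0^\infty$ be the far-field pattern of the unit impedance disc centered at the origin, for the incident wave $e^{ix_1}$. It is analytic, and it is not identically zero because $e^{ix_1}$ does not satisfy \eqref{imp} on the circle. Choose $\Sigma$ such that $e_1\notin\Sigma$ and $u_0^\infty\ne0$ on $\Sigma$.

The functions $(\partial_\nu-\Lambda_0)e^{i\omega\cdot x}$, $\omega\in\Sigma$, span a dense subspace of $H^{-1/2}(\partial\Omega)$. Indeed, suppose that $f\in H^{1/2}(\partial\Omega)$ annihilates them. By the symmetry of $\Lambda_0$ and Green's representation, the radiating solution with trace $f$ has zero far field on $-\Sigma$. Analyticity and Rellich's lemma give $f=0$.

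We can therefore choose $\phi_c\in C(\Sigma)$, affine in $c$, such that
\[
v_c(x)=e^{ix_1}+\int_\Sigma\phi_c(\omega)e^{i\omega\cdot x}\,d\omega
\]
satisfies $\|(\partial_\nu-\Lambda_0)v_c-g(c)\|\le\eta/2$ for $|c|\le1$.

\emph{Step 2. The positions of the discs.} Take $C_0$ so large that
\[
\Gamma_c(r,\omega)=\frac{|\Sigma|\sqrt r\,\phi_c(\omega)}{C_0\,u_0^\infty(\omega)}
\]
has modulus at most $1/2$ on $\mathcal A$. The four continuous functions
\[
\vartheta_{1,2}=\pm\arccos(2\Re\Gamma_c),\qquad\vartheta_{3,4}=\frac\pi2\pm\arccos(2\Im\Gamma_c)
\]
satisfy $\frac14\sum_{j=1}^4e^{i\vartheta_j}=\Gamma_c$. We extend the index $j$ periodically.

Apply Lemma \ref{sites} with $\varrho=3+3\pi/\min_\Sigma(1-e_1\cdot\omega)$, and write $y_j=-r_j\omega_j$. Choose $t_j(c)$, continuous in $c$ and with $|t_j|\le\varrho-3$, such that
\[
(Rr_j+t_j)(1-e_1\cdot\omega_j)\equiv\vartheta_j(c,y_j)\pmod{2\pi}.
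\]
Let $M(c)$ consist of the unit discs centered at $-(Rr_j+t_j)\omega_j$.

In isolation, the $j$-th disc scatters $e^{ix_1}$ into a wave which, on any fixed bounded set, equals
\[
(Rr_j)^{-1/2}\big(e^{i\vartheta_j(c,y_j)}u_0^\infty(\omega_j)e^{i\omega_j\cdot x}+O(1/R)\big).
\]
By Lemma \ref{sites}(ii), the sum of these waves tends to $v_c-e^{ix_1}$. The convergence is uniform in $c$ and locally uniform in $x$, since the integrands form a compact family in $C(\mathcal A)$.

\emph{Step 3. Multiple scattering.} For a Helmholtz solution $f\in L^2(B_j)$, let $w$ be the wave scattered by the $j$-th unit disc. Let $\chi_j$ be the translate of a fixed cutoff that vanishes for $|x-z_j|\le\varrho-1$ and equals one outside $B_j$. Put $T_jf=-(\Delta+1)(\chi_jw)$, so that $w=\Phi*T_jf$ outside $B_j$. Extend $T_j$ to $L^2(B_j)$ by orthogonal projection onto the solutions. Then $T=\bigoplus T_j$ is bounded uniformly in $R$ and $c$.

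Let $f^0$ denote the restrictions of an incident wave to the $B_j$. The fields that excite the discs solve $f=f^0+\mathbb GTf$; see \cite{Ma}. Hence $\|f-f^0\|=o(1)\|f^0\|$ by Lemma \ref{sites}(iii). The scattered field is $\sum_j\Phi*T_jf_j$. On a fixed bounded set, and for every $f$,
\[
\Big|\sum_j\Phi*T_jf_j\Big|\le CR^{-1/2}P^{1/2}\|f\|\le CR^{-1/4}\|f\|.
\]

For the plane wave, $\|f^0\|=O(R^{1/4})$. Together with Step 2, this shows that the total field $u_M$ of $M(c)$ alone tends to $v_c$. For a point source in a fixed bounded set, $\|f^0\|=O(R^{-1/4})$. Thus the Green function of the exterior of $M(c)$ differs from $\Phi(x-x')$ by $O(R^{-1/2})$ on bounded sets. By interior estimates, both statements hold with all derivatives, uniformly in $c$.

Let $S_M$ and $S_0$ be the single-layer operators on $\partial\Omega$ for these two Green functions. Then $S_M\to S_0$ in norm from $H^{-1/2}$ to $H^{1/2}$, and $S_0$ is invertible by the choice of $\Omega$. If $\Lambda^{\rm int}$ is the interior Dirichlet-to-Neumann map, the jump relation gives
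\begin{equation}\label{jump}
\Lambda_M=\Lambda^{\rm int}-S_M^{-1}\longrightarrow\Lambda^{\rm int}-S_0^{-1}=\Lambda_0.
\end{equation}
Finally, $g_M=(\partial_\nu-\Lambda_M)u_M\to(\partial_\nu-\Lambda_0)v_c$. Taking $R$ large proves the theorem. \qed

\section{Proof of the Main Result}\label{s6}

Take $g(c)$ and $\eta$ from Theorem \ref{stable}, and fix the family $M(c)$ given by Theorem \ref{reflector}.

\subsection{Proof of Theorem \ref{main} in the plane}

Since the discs move continuously, $\Lambda_{M(c)}$ and $g_{M(c)}$ are continuous in $c$. Hence
\[
c\longmapsto\mathsf c\big(g_{M(c)}-g(c),\Lambda_{M(c)},0\big)
\]
is a continuous map of the closed unit ball of $\R^J$ into itself. By Brouwer's theorem it has a fixed point $c$. Let $p$ be the corresponding value of $\mathsf p$, and set $M=M(c)$, $K=K(p)$ and $O=O(p)$.

The solution $u$ of \eqref{P} with $\Lambda=\Lambda_M$ and $g=g_M$ then satisfies \eqref{imp} on both $\partial K$ and $\partial O$. By \eqref{env}, it extends across $\partial\Omega$ to the total field for $M\cup K$. Its restriction to the exterior of $M\cup O$ solves \eqref{helm}--\eqref{rad} for that obstacle too. By uniqueness for the direct problem, the two far-field patterns coincide. \qed

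\subsection{Proof of Theorem \ref{main} for $n\ge3$}

Choose a disc $\Omega_*$ that contains $\overline\Omega$ and all $\overline{M(c)}$, and for which $1$ is not a Dirichlet eigenvalue. For small $\delta>0$, associate with $X=(X_1,X')\in\R^n$ the point
\[
x=(X_1,\,|X'|-1/\delta),
\]
so that $\rho=|X'|$. An axisymmetric function $U(X)=(1+\delta x_2)^{-\kappa}u(x)$ satisfies the Helmholtz equation, and \eqref{imp} on a rotated curve, exactly when $u$ satisfies the corresponding equations in \eqref{P}. The plane wave corresponds to $(1+\delta x_2)^\kappa e^{ix_1}$, which tends to $e^{ix_1}$ as $\delta\to0$.

We claim that, in terms of $u$, the exterior Dirichlet-to-Neumann map on $\partial\Omega_*$ tends in norm to the planar one. By the Fourier transform in $x_1$, the radiating Green function for $u$ is
\[
\Phi_\delta(x,x')=\frac i4\int_\R e^{i\xi(x_1-x_1')}\sqrt{\rho\rho'}\,J_{\kappa-\frac12}(\gamma\rho_<)H^{(1)}_{\kappa-\frac12}(\gamma\rho_>)\,d\xi.
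\]
Here $\gamma=\sqrt{1-\xi^2}$ with $\Re\gamma,\Im\gamma\ge0$, and $\rho_<$, $\rho_>$ are the smaller and the larger of $\rho,\rho'$.

For $x,x'$ in a bounded set and small $\delta$ we have $\rho_>/\rho_<\le2$. The standard bounds for Bessel functions then dominate the integrand by
\[
C|\gamma|^{-1}e^{-\Im\gamma\,|x_2-x_2'|},
\]
whose integral is at most $C(1+|\log|x_2-x_2'||)$. For fixed $\xi\ne\pm1$, the large-argument asymptotics give
\begin{align*}
&\sqrt{\rho\rho'}\,J_{\kappa-\frac12}(\gamma\rho_<)H^{(1)}_{\kappa-\frac12}(\gamma\rho_>)\\
&\qquad=\frac{e^{i\gamma|x_2-x_2'|}+\mathbf 1_{|\xi|<1}\,e^{i\gamma(\rho+\rho')-i\pi\kappa}}{\pi\gamma}+o(1).
\end{align*}
The first term gives $\Phi(x-x')$. The integral of the second tends to zero by the Riemann--Lebesgue lemma. By dominated convergence, $\Phi_\delta\to\Phi$ in $L^2_{\rm loc}(\R^2\times\R^2)$.

Consequently the volume potentials, cut off on both sides, converge in norm on $L^2$. The coefficients of the two equations differ by $O(\delta^2)$, so interior estimates give convergence from $L^2$ to $H^2$. By symmetry of the kernels and interpolation, they converge from $H^{-1}$ to $H^1$. Hence the single-layer operators on $\partial\Omega_*$ converge in norm. The interior Dirichlet-to-Neumann maps converge too, and the jump relation, used as in \eqref{jump}, proves the claim.

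Now define $\Lambda_{M,\delta}$ and $g_{M,\delta}$ as in \eqref{env}, in terms of $u$, using the axisymmetric problem outside the rotation of $\Omega\cup M$. By the claim, its weak formulation on $\Omega_*\setminus\overline{\Omega\cup M(c)}$ converges in norm to the planar one, uniformly in $c$. Thus $\Lambda_{M(c),\delta}$ and $g_{M(c),\delta}$ are continuous in $c$, and for some $\delta>0$,
\[
\|g_{M(c),\delta}-g(c)\|+\|\Lambda_{M(c),\delta}-\Lambda_0\|+\delta<\eta\qquad(|c|\le1).
\]
Apply Brouwer's theorem to
\[
c\longmapsto\mathsf c\big(g_{M(c),\delta}-g(c),\Lambda_{M(c),\delta},\delta\big),
\]
and rotate the resulting sets $M$, $K$ and $O$. They stay away from the axis, so the two obstacles have real-analytic boundaries and connected exteriors. As in the plane, one total field solves both scattering problems. \qed

\subsection{Remarks}

\begin{remark}
(i) Since $|D_1|<|D_2|$, one far-field pattern does not even determine the volume of an absorbing obstacle. This remains true if all components but one are known.

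(ii) Our obstacles have several components, and the common part $M$ is essential to the proof. We do not decide whether one plane wave determines a connected obstacle with known constant impedance.

(iii) The assumption $\Re\lambda>0$ is used in the proof of Theorem \ref{seed}. Lossless boundary conditions are not covered.
\end{remark}

\end{document}
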